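# Coends and rewitnessing in second-order multiplicative linear logic: a corrected statement and a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistone's theorem says that, in the Yoneda fragment of MLL2, dinatural equivalence of proofs is rewitnessing equivalence of ∃-linkings. We show by counterexample that the printed statement needs two corrections. We prove the corrected theorem for the whole fragment by composing a few bijections, with no cut elimination for linkings.

## 1. Background and contribution

Proofs of multiplicative linear logic with units (MLL) are classified by proof nets modulo rewiring. This is due to Trimble [T], Blute–Cockett–Seely–Trimble [BCST] and Hughes [H].

Building on this, Pistone [P, Theorem 2] states an isomorphism $\mathbb G^{\mathcal Y}_\varepsilon\cong\mathbb L^\exists$ between second-order nets modulo dinaturality and ∃-linkings modulo rewitnessing. His argument develops cut elimination for linkings (the "ready lemma", confluence, stability and termination). It also compares two translation functors and checks that linkings form a ∗-autonomous category with co-wedges. I know of no other proof. Related results for System F are in [PT].

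**As printed, the theorem is false**, for two independent reasons (Section 5). We make two corrections.

- **C1. More linkings must count as correct.** Some provable sequents have no correct linking in the printed sense. We test correctness, and compose, on the associated MLL net. The linkings and moves are unchanged. Every previously correct linking stays correct and keeps its meaning.
- **C2. Dinaturality must be internal.** The argument in [P] uses the Yoneda isomorphism in every model, but ordinary dinaturality does not imply it. On the fragment, our correction amounts exactly to granting this assumption.

The counterexamples and the proof are new. The proof (Section 3) needs none of the constructions listed above. It quotes only cut elimination and the rewiring theorem, both also used in [P]. It also covers a point not treated there: an equation between two proofs of the fragment may be derived through formulas outside it.

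The idea of translating into MLL by the Yoneda isomorphism is Pistone's. Lemma 1 is the enriched Yoneda lemma [K]. Lemma 3 adapts the typability of linear terms [Hi] and anti-unification [Pl]. Lemma 4 uses the idea of sliding an arrow along an axiom link [B].

## 2. Definitions and statement

### Proofs and nets

We use the one-sided sequent calculus for MLL2, with units, cut, and axioms on arbitrary formulas. An arrow $A\to B$ is a proof of $\vdash A^\perp,B$. We represent Pistone's G-nets by their sequentializations, which are unit-free proofs.

Let $\equiv$ be the congruence generated by three kinds of *step*: rule permutations, cut reductions, and η-expansions of axioms. Let $\equiv_0$ be the corresponding congruence inside MLL. Both are closed under substitution.

**Fact 1** [G]. Every proof is carried by such steps to a *normal* proof, that is, a cut-free proof with atomic axioms.

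A *net* on an MLL sequent consists of axiom links pairing off dual literals, and a jump from each $\bot$ to a positive leaf (an unnegated variable or a $1$). Every switching must be a tree. A switching is the parse forest, with the links and jumps added and one premise edge of each ⅋ deleted. A *rewiring* changes one jump of a net so as to give another net.

**Fact 2** [T, BCST, H; see also HH, §§2–3]. The usual translation gives a bijection between MLL proofs modulo $\equiv_0$ and nets modulo rewiring. It takes cut to composition of nets by following paths.

### Dinaturality

Write $A(P,Q)$ for $A$ with $X^\perp$ replaced by $P^\perp$ and $X$ replaced by $Q$. This acts on arrows by η-expansion, contravariantly in $P$ and covariantly in $Q$. Let $\omega_T:A(T,T)\to\exists XA$ be given by the ∃-rule. For a proof $f$ of $\vdash\Delta,P^\perp,Q$, the co-wedge equation is

$$\omega_P\circ A(f,P)=\omega_Q\circ A(Q,f).\tag{ε}$$

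The *external* instances are those with $\Delta$ empty. The *internal* instances allow any $\Delta$, provided $X$ and $X^\perp$ each occur exactly once in $A$. Let $\simeq$ be the congruence on all of MLL2 generated by $\equiv$ and both kinds of instance.

Pistone defines his equivalence as equality in all dinatural models. These are ∗-autonomous categories of multivariant functors and composable dinatural transformations, with quantifiers read as ends and coends relative to those transformations. C2 asks that models also satisfy the internal instances.

The resulting equivalence is $\simeq$. Every model validates (ε), and validates $\equiv$ by ∗-autonomy and the universal property of ends. Conversely, proofs modulo $\simeq$ form a model, as in [P, §2]. Formulas define its functors, and proofs define its transformations, which compose by cut. Each transformation is dinatural, because it instantiates its own ∀-closure and instantiation is a wedge by the dual of (ε). The universal property is the invertibility of the ∀-rule.

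The same argument identifies the printed equivalence with the one generated by $\equiv$ and the external instances.

### Linkings

A formula is *Yoneda* if each of its quantified subformulas is, up to negation, of the form

$$\forall X\,\big(L[X^\perp]\;⅋\;D[X]\big),\qquad L[-]=C_1\otimes\dots\otimes C_n\otimes-\quad(n\ge0),$$

where $X$ has only the two displayed occurrences. Let $A^\circ$ be obtained from $A$ by replacing each such subformula by $D[L[1]]$, and dually, innermost first. Free literals survive, each ∀ produces a $1$, and each ∃ produces a $\bot$.

Let $\Gamma$ be a unit-free Yoneda sequent with its bound variables renamed apart. The two leaves of an existential variable form a *co-edge*. An *∃-linking* $\ell=(E,W)$ consists of a set $E$ of *edges* pairing the other leaves into dual pairs, and an injection $W$ from co-edges to nodes of the parse forest. There are two *moves*:

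1. Change one value $W(c)$ to an unoccupied node.
2. If $W(c_1)\in c_2$, swap the two, so that $W'(c_1)=W(c_2)$ and $W'(c_2)\in c_1$.

Pistone's *expansion* of $\ell$ makes a detour for each co-edge $c=\{X,X^\perp\}$. It severs the forest just below $W(c)$, plugs the upper part into $X$, and joins $X^\perp$ to the vacated place by an axiom link. The witness of $X$ is thus the formula at $W(c)$, with existential variables recursively replaced by their witnesses. We call $\ell$ *P-correct* if this recursion is acyclic and the expansion is a G-net. This is the printed notion of correctness.

For C1, define the *walk* from a co-edge $c$ as follows. Go to the rightmost leaf of $W(c)$. If it lies in a co-edge, continue from that co-edge. If it lies in an edge $e$, stop and put $\hat W(c)=e$.

The edges of $E$ correspond bijectively to the positive leaves of $\Gamma^\circ$. So if $\hat W$ is total, we obtain a structure $\ell^\circ$ on $\Gamma^\circ$. Its axiom links are the edges on free variables, and its jumps are given by $\hat W$. Call $\ell$ **correct** if $\ell^\circ$ is defined and is a net.

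Let $\sim$ be generated by moves between correct linkings. The arrows $A\to B$ of $\mathbb L^\exists$ are the $\sim$-classes on $A^\perp,B$. They are composed by composing their nets, which is well defined by Lemma 5. The arrows of $\mathbb G^{\mathcal Y}_\varepsilon$ are the cut-free G-nets built from unit-free Yoneda formulas, modulo $\simeq$.

**Theorem.**

(a) For every unit-free Yoneda sequent there is a bijection $\pi\mapsto\ell_\pi$ between its G-nets in the fragment modulo $\simeq$ and its correct linkings modulo $\sim$. In particular, $\pi\simeq\pi'$ if and only if $\ell_\pi\sim\ell_{\pi'}$.

(b) These bijections form an isomorphism of categories $\mathbb G^{\mathcal Y}_\varepsilon\cong\mathbb L^\exists$.

(c) Every P-correct linking is correct, and the inverse bijection sends it to its expansion.

## 3. Proof of (a) and (b)

We first repackage (ε). For a fresh variable $U$, put

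$$H=(P\multimap U)^{\otimes m}\otimes(U\multimap Q)^{\otimes m'}.$$

Given $h:P\to T$ and $g:T\to Q$, let $\langle h,g\rangle$ be the proof of $\exists UH$ with witness $T$, made from $m$ copies of $h$ and $m'$ copies of $g$. Applying (ε) to $H$ and $h$ gives

$$\langle h,g\rangle\simeq\langle\mathrm{id},g\circ h\rangle.\tag{1}$$

Conversely, the two sides of any instance of (ε) arise, up to $\equiv$, by cutting one fixed proof against $\langle\mathrm{id},f\rangle$ and $\langle f,\mathrm{id}\rangle$. That proof maps $A(Q,P)$ to $A(U,U)$, using one factor of $H$ at each occurrence of the variable, and then applies $\omega_U$.

**Lemma 1.** For every Yoneda formula $A$ there is an isomorphism $y_A:A\to A^\circ$ modulo $\simeq$, with $y_{A^\perp}=(y_A^{-1})^\perp$. It and its inverse use only Yoneda formulas.

*Proof.* Put $C=L[1]$. Up to associativity and unit isomorphisms, a universal subformula is $\forall X((C\multimap X)\multimap D[X])$. Define arrows to and from $D[C]$, in linear λ-notation, by

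$$u(\phi)=\phi_C(\mathrm{id}_C),\qquad v(d)=\Lambda X.\,\lambda k.\,D[k](d).$$

Then $u(v(d))\equiv d$. The dual of internal (ε), with $f$ given by the variable $k:C\multimap X$, yields $D[k](\phi_C(\mathrm{id}_C))\simeq\phi_X(k)$. Hence $v(u(\phi))\simeq\phi$.

Now eliminate the quantifiers one at a time, by $u$ for ∀ and $v^\perp$ for ∃, in the same order in $A$ and $A^\perp$. Formula contexts are functorial, so each step is an isomorphism. ∎

**Lemma 2.** A proof $p$ of a unit-free sequent $\Gamma$ that uses only Yoneda formulas is $\simeq$ to a normal proof that uses only unit-free Yoneda formulas.

*Proof.* Let $I=\forall Z(Z^\perp\,⅋\,Z)$. By Lemma 1, the polymorphic identity $i:1\to I$ is invertible.

Replace $1,\bot$ by $U,U^\perp$ throughout $p$. Repair each $1$-rule with a hypothesis $1\multimap U$, and each $\bot$-rule with a hypothesis $U\multimap1$. Discharging these gives a proof of $\vdash\Gamma,\forall UH^\perp$, with $P=Q=1$. Cut against $\langle\mathrm{id},\mathrm{id}\rangle$, it reduces to $p$. By (1), we may cut it against $\langle i,i^{-1}\rangle$ instead.

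Now $1$ has become $I$ everywhere except at the repaired rules. A repaired $1$-rule reduces to the unit-free proof of $I$. A repaired $\bot$-rule has a nonempty premise $\vdash\Sigma,B^\perp$, and amounts to a cut with $I\otimes B\to1\otimes B\to B$. This arrow is $\simeq$ to the unit-free arrow $\phi\otimes x\mapsto\phi_B(x)$, because the two agree after composition with the isomorphism $i\otimes B$.

Finally, normalize. Unit-free Yoneda formulas are closed under subformulas and substitution. ∎

**Lemma 3.** For a quantifier-free sequent $\Theta$, inclusion gives a bijection from MLL proofs modulo $\equiv_0$ to MLL2 proofs modulo $\equiv$.

*Proof.* A normal proof of $\Theta$ is an MLL proof, so the map is onto.

The *skeleton* of a proof is obtained by erasing its formulas and quantifier rules, keeping how the other rules act on occurrences. A *shadow* of a proof of $\Theta$ is an MLL proof of $\Theta$ with the same skeleton.

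Suppose $p\to p'$ is a step and $q'$ is a shadow of $p'$. If the step involves a quantifier rule, it does not change the skeleton. Otherwise it can be undone in $q'$. In both cases $p$ has a shadow $q\equiv_0q'$. By Fact 1, every proof of $\Theta$ therefore has a shadow.

Next, any two shadows $q,q'$ of one proof are equivalent. Define $A\wedge A'$ componentwise if $A$ and $A'$ have the same binary main connective. Otherwise let it be $A$ if $A=A'$, and a fresh literal $Z_{A,A'}$ if not, where $Z_{A^\perp,A'^\perp}=Z_{A,A'}^\perp$. Superposing $q$ and $q'$ by $\wedge$ gives an MLL proof $r$ of $\Theta$. Both $q$ and $q'$ arise from $r$ by substitution for the fresh variables. A normal form $r_0$ of $r$ contains none of these variables, so $q\equiv_0r_0\equiv_0q'$.

Thus the class of the shadow is invariant under $\equiv$. An MLL proof is its own shadow, so the map is injective. ∎

**Lemma 4.** On proofs of a quantifier-free sequent $\Theta$, the relations $\simeq$ and $\equiv$ coincide.

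*Proof.* We must show $K[\langle\mathrm{id},f\rangle]\equiv K[\langle f,\mathrm{id}\rangle]$ for every proof context $K$ with conclusion $\Theta$.

*Normalizing the context.* By ⅋-rules and ∀-rules, close the proof in the hole to a proof of

$$R=\forall\vec Y\,\big((⅋\Delta)\;⅋\;\exists UH\big),$$

where $\vec Y$ lists all free variables of $f$, and $⅋\Delta$ is omitted if $\Delta$ is empty. Then $K$ amounts to a cut against a fixed proof of $\vdash\Theta,R^\perp$, which we take to be normal.

Push this cut upwards until it reaches $\forall UH^\perp$. All side formulas on the way are subformulas of $\Theta$. The process instantiates $\vec Y$, and cuts $⅋\Delta$ against a proof with quantifier-free side formulas, which we absorb into the unique copy of $f$. These steps are the same on both sides. So we may assume that $\Delta$ is quantifier-free and that $K$ is a cut against a proof of $\vdash\Theta',\forall UH^\perp$, with $\Theta'$ quantifier-free.

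Inverting the ∀ and the ⅋s gives a proof $r$ of

$$\vdash\Theta',\ \underbrace{P\otimes U^\perp,\dots,P\otimes U^\perp}_{m},\ \underbrace{U\otimes Q^\perp,\dots,U\otimes Q^\perp}_{m'}.$$

Call these tensors *ports*. Write $r\langle h,g\rangle$ for $r[T/U]$ with its ports cut against copies of $h$ and $g$. We prove $r\langle\mathrm{id},f\rangle\equiv r\langle f,\mathrm{id}\rangle$ by induction on $m+m'$, taking $r$ normal. If there are no ports, $U$ does not occur in $r$ and we are done.

*Removing two ports.* Go up from the root of $r$. At the ⊗-rule of a port, enter the premise containing its $U$-literal. At any other rule, enter a premise containing a port or a $U$-literal. Every sequent visited consists of ports, their $U$-literals, and subformulas of $\Theta'$. So we meet no quantifier rule, and we end at an axiom $\vdash U^\perp,U$ joining two ports.

Permute the ⊗-rules of these two ports up to this axiom. Their other premises are proofs $s$ of $\vdash\Sigma,P$ and $s'$ of $\vdash\Sigma',Q^\perp$. Let $r'$ be $r$ with this subproof replaced by $s$, $f$ and $s'$ cut together. For both $(h,g)=(\mathrm{id},f)$ and $(h,g)=(f,\mathrm{id})$, reducing the cuts at the two ports gives $r\langle h,g\rangle\equiv r'\langle h,g\rangle$. The proof $r'$ has two fewer ports, and its other conclusions $\Theta',\Delta$ are quantifier-free. The induction hypothesis applies. ∎

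**Lemma 5.** The map $\ell\mapsto\ell^\circ$ gives a bijection from correct linkings on $\Gamma$ modulo $\sim$ to nets on $\Gamma^\circ$ modulo rewiring.

*Proof.* Move 2 does not change $\hat W$. Move 1 at $c$ changes $\hat W$ from some $e$ to some $e'$ on the set $S$ of co-edges whose walk passes through $c$. In any switching, deleting the jumps from $S$ leaves one component containing $e$ and one for each member of $S$. Reattaching them all to $e'$ gives a tree, so $e'$ lies in the component of $e$. Hence the jumps can be rewired one at a time, and the map is well defined.

Write $d^+,d^-$ for the two leaves of an edge or co-edge $d$. For each edge $c_0$, choose any ordering $c_1,\dots,c_s$ of $\hat W^{-1}(c_0)$. The corresponding *chain form* has $W(c_j)=c_{j-1}^+$. Every net comes from a chain form, so the map is onto.

A correct linking can be brought to any of its chain forms without changing $\hat W$. Treat $j=1,\dots,s$ in turn.

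- If some $c\ne c_j$ occupies $c_{j-1}^+$, find a free leaf: start at $c_{j-1}^-$, and pass to $d^-$ whenever the current leaf is occupied by $d$. This search ends, because walks have no cycles. It avoids $c$, which occupies a $+$ leaf. Move $c$ to the leaf found.
- Move $c_j$ to $c_{j-1}^+$, unless it is already there.

So linkings with the same net are equivalent. To perform a rewiring of $c$, put $c$ last in its chain and move it to the end of the other chain. Hence the map is injective. ∎

**Proof of (a) and (b).** Lemma 1, Lemmas 3 and 4, Fact 2, and Lemma 5 give, in that order,

$$\frac{\text{proofs of }\Gamma}{\simeq}\ \cong\ \frac{\text{proofs of }\Gamma^\circ}{\simeq}\ \cong\ \frac{\text{MLL proofs of }\Gamma^\circ}{\equiv_0}\ \cong\ \frac{\text{nets on }\Gamma^\circ}{\text{rewiring}}\ \cong\ \frac{\text{correct linkings}}{\sim}.$$

Every class on the left thus contains an MLL proof cut against the arrows $y_A^{-1}$ for $A\in\Gamma$. By Lemma 2 it contains a G-net of the fragment. This proves (a).

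On arrows $\pi:A\to B$, the first bijection is $\pi\mapsto y_B\circ\pi\circ y_A^{-1}$. It preserves identities and composition, as do the other three. This proves (b). ∎

**Remark on C2.** If $\pi\simeq\pi'$ in the fragment, then $y\circ\pi\equiv y\circ\pi'$ by Lemma 4. So every model in which $y$ is invertible identifies $\pi$ and $\pi'$. Thus C2 identifies no more proofs than the Yoneda assumption of [P] does.

## 4. Proof of (c)

Let $\pi$ be the expansion of a P-correct linking $\ell$. We show that the net of $y\circ\pi$ is $\ell^\circ$.

Draw a proof as a diagram, with quantifiers erased, axioms and cuts drawn as plain wires, and jumps attached to wires. The diagram of $y\circ\pi$ is that of its shadow, so its net is computed by ordinary MLL reduction [BCST]. A ⊗ and a ⅋ whose conclusions are wired together are deleted, and their premises are joined. A jump on the vanishing wire is first rewired to the right premise.

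Let $\Gamma=\Gamma_0,\dots,\Gamma_N=\Gamma^\circ$ be the stages in Lemma 1. After suitable η-expansion, the diagram of one step consists of the forest $\Gamma_{j+1}$ and the mirror image of $\Gamma_j$, with corresponding leaves wired together. The two mirror leaves of the eliminated variable are treated as follows.

- For $u$, the wire below $L[1]$ is severed, and the two leaves are attached to its two ends.
- For $v^\perp$, the two leaves are wired to each other, and the new $\bot$ jumps to that wire.

Stack these diagrams on $\pi$. For all $j<N$, delete each binary connective of $\Gamma_j$ together with its mirror image, joining their premises. This has three effects:

- Each edge on a free variable becomes the same axiom link on $\Gamma^\circ$.
- Each edge on a universal variable mends its severed wire.
- Each detour through a co-edge $c$ closes up. This restores the wire at $W(c)$, now carrying the jump of $c$.

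The conclusions of each deleted pair therefore lie on a common wire. So the only cuts that can arise during reduction are between such pairs. Only the connectives of $\Gamma^\circ$ survive in the normal form, so reduction performs exactly this deletion.

During reduction, the jump of $c$ climbs from $W(c)$ to its rightmost leaf. If this leaf belongs to a co-edge $c'$, it lies on the restored wire at $W(c')$, and the jump climbs on from there. So the jump follows the walk from $c$. The walk ends, because reduction terminates and acyclicity excludes a cycle in which every $W(c)$ is itself an existential leaf. If it ends at a universal edge, the jump lies below $L[1]$ and can be rewired through the tensors to the $1$.

The resulting net is $\ell^\circ$. Hence $\ell$ is correct and $\ell_\pi\sim\ell$. ∎

## 5. Both corrections are necessary

### Without C1, some proofs have no linking

Take the Yoneda formula

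$$F=\exists X\,\Big(X\otimes\big(((X^\perp\,⅋\,a)\,⅋\,a^\perp)\otimes b\big)\Big).$$

The sequent $\vdash b^\perp,F$ is provable with witness $a\,⅋\,a^\perp$.

Any normal proof of it ends with an ∃-rule, with some witness $T$, preceded by a ⊗-rule. The right premise needs $b^\perp$ to prove its factor $b$. So the left premise is $\vdash T$. The same analysis shows that $F$ alone is unprovable.

In a P-correct linking, $T$ must be a node with no free $X$, hence one of $a,a^\perp,b,b^\perp,F$. None of these is provable. Nor are their negations, so the orientation of the detour is irrelevant. With the printed definitions, $\mathbb L^\exists(b,F)$ is therefore empty, while $\mathbb G^{\mathcal Y}_\varepsilon(b,F)$ is not.

### Without C2, rewitnessing is unsound

On $\vdash I^\perp,\ a^\perp\,⅋\,a$, the linkings with witnesses $a$ and $a^\perp$ are P-correct and differ by one move. We show that $\equiv$ and the external instances of (ε) do not identify their expansions.

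Use phase semantics [G] in $(\mathbb Z,+)$ with pole $\{0\}$. The facts are the singletons and the two *trivial* facts $\varnothing$ and $\mathbb Z$. Give every variable the value $\{1\}$, and write $[A]$ for the value of $A$.

An arrow $P\to Q$ gives $[P]\subseteq[Q]$. By induction, a formula has a trivial value whenever one of its free variables is given a trivial value. Consequently:

(∗) If there is an arrow $P\to Q$, and $T[P/U]$ and $T[Q/U]$ both have singleton values, then those values are equal.

Let $\Theta$ be quantifier-free. By uniqueness of normal forms of proof structures, ignoring jumps [G], each proof of $\vdash\Theta,I^\perp$ determines a witness $T$ for $I^\perp$ that is invariant under $\equiv$. Both $T$ and $T^\perp$ are provable with quantifier-free side formulas. So both have nonempty values, and $[T]$ is a singleton.

This singleton is also invariant under an external (ε)-step. Run the proof of Lemma 4 with $\Delta$ empty and $I^\perp$ as an extra side formula. It shows that the two sides are $\equiv$, unless it meets the ∃-rule of $I^\perp$ or reaches the base case with $I^\perp$ still present. In those cases no ∀-rule lies below that ∃-rule, except possibly the one for $U$. Once $U$ is instantiated, the ∃-rule permutes to the root. The two witnesses are then either identical or of the form $T[P/U]$ and $T[Q/U]$, and (∗) applies.

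Since $[a]=\{1\}$ and $[a^\perp]=\{-1\}$, the two expansions are inequivalent.
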